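# Squaring the Gap: A Short Convergence Proof for Matrix Exponential Learning in MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the convergence theorem of Mertikopoulos and Moustakas for matrix exponential learning with noisy feedback. The key observation is that the *square* of the optimality gap has absolutely summable increments. Almost sure convergence then follows from the algorithm's mean guarantee, with no differential equation, martingale convergence theorem or level-crossing argument. The theorem's polynomial tail bound follows from the same estimate. Its final clause, a Gaussian tail bound for symmetric errors, is false as stated: we give a counterexample and prove corrected versions.

## I. Introduction

The throughput of a multiple-input and multiple-output (MIMO) uplink depends on how each transmitter spreads its power over its antennas. With exact channel information, the best signal covariance matrices can be found by iterative water-filling [2]. For noisy measurements, Mertikopoulos and Moustakas [1] studied matrix exponential learning (MXL), in which each user adds up gradient estimates and transmits with the normalized exponential of the sum. Their main result [1, Theorem 1] states that MXL approaches the optimal set almost surely. It also bounds the mean and the tail of the time-averaged rate loss.

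The mean bound is a standard mirror descent estimate [3]–[5]. The difficulty is to pass from averages to the iterates themselves. In [1], this takes a continuous-time Lyapunov analysis, asymptotic pseudotrajectories [6], martingale limit theorems and a Tauberian theorem (see [7] for an extension to games). Zhou et al. [8] later gave a discrete-time argument based on (sub)martingale convergence, but it assumes a "reciprocity" property that the matrix exponential lacks (Section III-A).

The shortest earlier route that we know is to feed the mean bound into a general convergence theorem such as that of Li and Milzarek [9, Theorem 2.1], in the tradition of [10], [11]. Results of this type are proved in two stages. Martingale convergence first controls the accumulated noise, and a contradiction argument then excludes infinitely many crossings between two levels (see [12, Lemma A.3] for a recent instance). Mairal's variant [13, Lemma A.6] omits the first stage, but needs almost surely bounded steps.

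In this paper, we remove both stages. Let $g_n$ be the rate loss at step $n$ and $\gamma_n$ the step-size. The mean bound says that $\sum_n\gamma_n\mathbb E g_n<\infty$. The increments of $g_n$ are of order $\gamma_n$, which is not summable. Those of $g_n^2$ are of order $\gamma_ng_n+\gamma_n^2$, which is. Hence $g_n$ converges, and its limit can only be zero. The resulting proof has three features:

1. It is *elementary*: the only limit theorem used is monotone convergence.
2. It is *self-contained*: the matrix analysis reduces to one Hessian computation, which we include.
3. It is *more general*: the step-sizes need not be monotone, and almost sure convergence does not need the errors to be martingale differences.

Raising a function to a power to make its derivative integrable is the idea behind Tao's alternative to Barbălat's lemma [14]. Bottou [15] similarly tracks the squared gradient norm, using quasimartingale convergence. Our potential function is, up to a constant, the Fenchel coupling of [1], and its smoothness is well known [5]. Our contribution is to use these ingredients to bypass the convergence machinery above, and to obtain the tail bounds by centering the potential's entire increment.

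### Paper outline and summary of results

Section II recalls the model, and Section III-A states the theorem (Theorem 1). Two details of [1, Theorem 1] cannot be proved as printed, because they are false. The first is the dependence of its constants on non-unit transmit powers, which we correct in Section III-A. The second is its Gaussian tail clause, which Section III-B refutes (Proposition 1) and repairs (Proposition 2). All proofs are in the appendix. Statements about [1] refer to the arXiv text of February 2015.

## II. System Model

There are $K$ users. User $k$ has $M_k$ antennas, power $P_k>0$ and channel matrix $\mathbf H_k\in\mathbb C^{N\times M_k}$. We write $P=\sum_kP_k$. The feasible covariance profiles form the compact convex set
$$\mathcal X=\{\mathbf Q=(\mathbf Q_1,\dots,\mathbf Q_K):\ \mathbf Q_k\succeq0,\ \operatorname{tr}\mathbf Q_k=P_k\}.$$
The objective is the concave sum rate
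$$R(\mathbf Q)=\log\det\mathbf W,\qquad \mathbf W=\mathbf I+\sum\nolimits_k\mathbf H_k\mathbf Q_k\mathbf H_k^\dagger .$$
Its gradient $\mathbf V(\mathbf Q)$ has components $\mathbf V_k=\mathbf H_k^\dagger\mathbf W^{-1}\mathbf H_k$, and its maximum over $\mathcal X$ is denoted by $R_{\max}$.

For tuples of Hermitian matrices, we set
$$\langle\mathbf A,\mathbf X\rangle=\sum\nolimits_k\operatorname{tr}(\mathbf A_k\mathbf X_k),\qquad \|\mathbf X\|^2=\sum\nolimits_kP_k\|\mathbf X_k\|^2,$$
where the norm of a single matrix is the spectral norm. Finally, let $B=\max_{\mathbf Q\in\mathcal X}\|\mathbf V(\mathbf Q)\|$.

## III. Learning with Imperfect Information

### A. Matrix exponential learning

Given deterministic step-sizes $\gamma_n>0$, the algorithm starts from $\mathbf Y(1)=0$ and iterates
$$\mathbf Q_k(n)=P_k\frac{\exp\mathbf Y_k(n)}{\operatorname{tr}\exp\mathbf Y_k(n)},\qquad \mathbf Y(n+1)=\mathbf Y(n)+\gamma_n\hat{\mathbf V}(n).\tag{MXL}$$
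Here $\hat{\mathbf V}(n)=\mathbf V(\mathbf Q(n))+\mathbf Z(n)$ is a Hermitian gradient estimate. Let $\mathbb E_n$ denote expectation given the history before the $n$-th measurement. The hypotheses on the errors are:

- **(H1)** *Zero mean:* $\mathbb E_n\mathbf Z(n)=0$.
- **(H2)** *Bounded variance:* $\mathbb E_n\|\mathbf Z(n)\|^2\le\sigma^2$.

Since $\mathbf V$ is bounded, there are constants $v_k$ with $\mathbb E_n\|\hat{\mathbf V}_k(n)\|^2\le v_k^2$. Put $L^2=\sum_kP_kv_k^2$, so that $\mathbb E_n\|\hat{\mathbf V}(n)\|^2\le L^2$. We also write
$$t_n=\sum_{j=1}^n\gamma_j,\qquad s_n=\sum_{j=1}^n\gamma_j^2,\qquad \bar R_n=\frac1{t_n}\sum_{j=1}^n\gamma_jR(\mathbf Q(j)),$$
$$\varepsilon_n=\frac1{t_n}\Big[\sum\nolimits_kP_k\log M_k+\tfrac12L^2s_n\Big],\qquad \pi_n(z)=\mathbb P\big(R_{\max}-\bar R_n\ge\varepsilon_n+z\big).$$

**Theorem 1.** *Assume (H1) and (H2). If $\sum_n\gamma_n^2<\infty$ and $\sum_n\gamma_n=\infty$, then $\mathbf Q(n)$ converges almost surely to the set $\arg\max_{\mathcal X}R$. Moreover, for arbitrary step-sizes, all $n\ge1$ and all $z>0$:*
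$$\text{i)}\qquad \mathbb E\bar R_n\ge R_{\max}-\varepsilon_n,\tag{1}$$
$$\text{ii)}\qquad \pi_n(z)\le\frac{4P\sigma^2s_n}{t_n^2z^2}.\tag{2}$$

*Proof.* See Appendices A and B. ∎

Three comments relate this statement to earlier work.

*a) On the transmit powers:* The proof in [1] is written for unit power, where its $\varepsilon_n$ coincides with ours. For general powers, [1] prints the constants $\sum_k\log M_k$ and $L^2=\sum_kP_k^2v_k^2$. Theorem 1 gives exactly these when applied to the unit-power variables $\mathbf Q_k/P_k$ with channels $\sqrt{P_k}\,\mathbf H_k$, that is, when user $k$ adds $\gamma_nP_k\hat{\mathbf V}_k(n)$ to $\mathbf Y_k$. Without this rescaling of the update, the printed constants can fail (Appendix C).

*b) On the conditioning:* The hypotheses of [1] are displayed with conditioning on the latest covariance profile, and are used there as martingale difference conditions. Our (H1) and (H2) spell out that use. Only the tail bounds need it: our proofs of almost sure convergence and of (1) remain valid with $\mathbb E[\,\cdot\mid\mathbf Q(n)]$ in place of $\mathbb E_n$.

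*c) On reciprocity:* The argument of [8] requires the Fenchel coupling to a point to vanish whenever the iterates tend to that point. For unit power and the point $\mathbf Q^*=\operatorname{diag}(1,0)$, the coupling is $\log\operatorname{tr}e^{\mathbf Y}-Y_{11}$. Take $\mathbf Y=-m^2\mathbf u\mathbf u^\dagger$ with $\mathbf u=(1/m,\sqrt{1-1/m^2})^\top$. As $m\to\infty$, we have $e^{\mathbf Y}/\operatorname{tr}e^{\mathbf Y}\to\mathbf Q^*$, but the coupling tends to $1$. This is the familiar discontinuity of quantum relative entropy. It does not affect our proof, which never needs the coupling to converge.

### B. Large deviations

The last clause of [1, Theorem 1] adds the hypothesis

- **(H3)** *Symmetry:* the conditional law of $\mathbf Z(n)$ is symmetric.

It then asserts exponential concentration, meaning
$$\pi_n(z)\le C\exp\!\Big(-c\,\frac{t_n^2z^2}{\sigma^2s_n}\Big)\tag{3}$$
with constants $c,C>0$ independent of $n$ and $z$. (The display in [1] reads $-\log\pi_n(z)=\mathcal O(t_n^2z^2/\sigma^2s_n)$. Taken literally, this is a lower bound on $\pi_n(z)$, which fails because $\pi_n(z)=0$ for $z>R_{\max}$. For the same reason, (3) is trivial if $C$ may depend on $n$.) A remark in [1] also claims (3) under

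- **(H2′)** *Moment growth:* $\mathbb E_n\|\mathbf Z(n)\|^p\le\frac{p!}2\sigma^p$ for all integers $p\ge2$.

Both claims fail, because one large early error can stall the algorithm.

**Proposition 1.** *Let $K=1$, $P_1=1$, $\mathbf H_1=(1\ \ 0)$ and $\gamma_j=1/j$. Let $\mathbf Z(1)=\operatorname{diag}(\zeta,0)$ and $\mathbf Z(j)=0$ for $j\ge2$, where $\zeta$ is a symmetric real random variable with finite variance. Then (H1)–(H3) hold, and $\pi_n(1/4)\ge\mathbb P(\zeta\le-t_n)$ for all large $n$.*

*Proof.* See Appendix C. ∎

Here $t_n\to\infty$ and $s_n\le2$, so (3) would give $\pi_n(1/4)\le Ce^{-c't_n^2}$ for some $c'>0$. If $\zeta$ has density $e^{-|x|}/2$, then (H2′) also holds with $\sigma=2$, yet $\pi_n(1/4)\ge e^{-t_n}/2$. If instead $\mathbb P(|\zeta|>x)=x^{-a}$ for $x\ge1$, with any $a>2$, then $\pi_n(1/4)\ge t_n^{-a}/2$. So symmetry does not even improve the power of $t_n$ in (2).

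The inequality of de la Peña [16] invoked in [1] for symmetric errors applies on the event that the realized quadratic variation is small. Once such an event is accounted for, the Gaussian bound holds, even without symmetry.

**Proposition 2.** *Under (H1) and (H2), for all $n\ge1$, $z>0$ and $u\ge0$,*
$$\pi_n(z)\le\exp\!\Big(-\frac{t_n^2z^2}{8P(\sigma^2s_n+u)}\Big)+\mathbb P\Big(\sum_{j=1}^n\gamma_j^2\|\mathbf Z(j)\|^2>u\Big).\tag{4}$$
*Under (H1) and (H2′), with $\gamma_{\max}=\max_{j\le n}\gamma_j$,*
$$\pi_n(z)\le\exp\!\Big(-\frac{t_n^2z^2}{8P\sigma^2s_n+4\sqrt P\,\sigma\gamma_{\max}t_nz}\Big).\tag{5}$$

*Proof.* See Appendix C. ∎

In particular, (3) holds when $\|\mathbf Z(n)\|\le\sigma$: take $u=\sigma^2s_n$ in (4). It also holds under (H2′) for constant step-sizes, with $c$ depending on $P$ and $R_{\max}/\sigma$. Indeed, in that case $\gamma_{\max}t_n=s_n$, and only $z\le R_{\max}$ matters.

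## IV. Conclusions and Perspectives

Almost sure convergence of MXL follows from its mean guarantee and the Lipschitz dependence of the rate on the scores. The proof of Theorem 1 uses nothing about $R$ except concavity and a continuous gradient on $\mathcal X$. It therefore also covers the ergodic sum rate of [1, Section IV] when the channel matrices have finite second moments. As in [1, Theorem 1], convergence is to the optimal set. We have not addressed whether the iterates select a single point when the optimum is not unique.

## Appendix: Technical Proofs

### A. The potential function

**Lemma 1.** *On Hermitian matrices, $f(\mathbf Y)=\log\operatorname{tr}e^{\mathbf Y}$ has gradient $e^{\mathbf Y}/\operatorname{tr}e^{\mathbf Y}$, and*
$$0\le D^2f(\mathbf Y)[\mathbf X,\mathbf X]\le\|\mathbf X\|^2 .$$

*Proof.* By Duhamel's formula [17], the derivative of $e^{\mathbf Y}$ in the direction $\mathbf X$ is $\int_0^1e^{(1-\tau)\mathbf Y}\mathbf Xe^{\tau\mathbf Y}d\tau$. Taking traces gives the gradient.

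Adding a multiple of $\mathbf I$ to $\mathbf Y$ does not change the Hessian. After a change of basis, we may thus assume that $e^{\mathbf Y}=\operatorname{diag}(q_\alpha)$ with $\sum_\alpha q_\alpha=1$. Differentiating again gives
$$D^2f(\mathbf Y)[\mathbf X,\mathbf X]=\sum_{\alpha,\beta}|X_{\alpha\beta}|^2\int_0^1q_\alpha^{1-\tau}q_\beta^{\tau}\,d\tau-\Big(\sum_\alpha q_\alpha X_{\alpha\alpha}\Big)^2.$$
Keeping only the terms $\alpha=\beta$ leaves a variance, which is nonnegative. For the upper bound, the AM–GM inequality bounds each integral by $(q_\alpha+q_\beta)/2$. The double sum is then at most $\sum_\alpha q_\alpha(\mathbf X^2)_{\alpha\alpha}\le\|\mathbf X\|^2$. ∎

Fix a maximizer $\mathbf Q^*$ of $R$, and let $\mathbf Q(\mathbf Y)$ be the profile that (MXL) assigns to the scores $\mathbf Y$. Define the potential and the gap by
$$\Phi(\mathbf Y)=\sum\nolimits_kP_kf(\mathbf Y_k)-\langle\mathbf Q^*,\mathbf Y\rangle,\qquad g(\mathbf Y)=R_{\max}-R(\mathbf Q(\mathbf Y))\ge0.$$
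Then $\Phi(0)=\sum_kP_k\log M_k$. Also $\Phi\ge0$, because $\operatorname{tr}(\mathbf Q_k^*\mathbf Y_k)\le P_k\lambda_{\max}(\mathbf Y_k)\le P_kf(\mathbf Y_k)$.

By Lemma 1, $\nabla\Phi(\mathbf Y)=\mathbf Q(\mathbf Y)-\mathbf Q^*$ and $0\le D^2\Phi[\mathbf X,\mathbf X]\le\|\mathbf X\|^2$. Consequently,
$$\Phi(\mathbf Y+\mathbf X)-\Phi(\mathbf Y)\le\langle\mathbf Q(\mathbf Y)-\mathbf Q^*,\mathbf X\rangle+\tfrac12\|\mathbf X\|^2,\tag{6}$$
$$|\Phi(\mathbf Y+\mathbf X)-\Phi(\mathbf Y)|\le2\sqrt P\,\|\mathbf X\|,\tag{7}$$
$$|g(\mathbf Y+\mathbf X)-g(\mathbf Y)|\le B\,\|\mathbf X\|.\tag{8}$$
Here (6) is Taylor's formula, and (7) follows from $|\langle\nabla\Phi,\mathbf X\rangle|\le2\sum_kP_k\|\mathbf X_k\|\le2\sqrt P\|\mathbf X\|$. For (8), the chain rule gives $Dg[\mathbf X]=-D^2\Phi[\mathbf V,\mathbf X]$. By Cauchy–Schwarz for the positive-semidefinite form $D^2\Phi$, this has modulus at most $\|\mathbf V\|\,\|\mathbf X\|$.

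### B. Convergence and finite-time bounds

*Proof of Theorem 1.* Write
$$g_n=g(\mathbf Y(n)),\qquad \Delta_n=\Phi(\mathbf Y(n+1))-\Phi(\mathbf Y(n)),\qquad \xi_n=\Delta_n-\mathbb E_n\Delta_n .$$
These variables are square-integrable, since $g$ is bounded and (7) holds.

**Step 1: the mean.** Concavity gives $\langle\mathbf Q(n)-\mathbf Q^*,\mathbf V(\mathbf Q(n))\rangle\le-g_n$. So (6) and (H1) yield
$$\mathbb E_n\Delta_n\le-\gamma_ng_n+\tfrac12L^2\gamma_n^2,\qquad\text{that is,}\qquad \gamma_ng_n\le-\Delta_n+\tfrac12L^2\gamma_n^2+\xi_n.$$
Summing and using $\Phi\ge0$, we obtain
$$t_n(R_{\max}-\bar R_n)=\sum_{j=1}^n\gamma_jg_j\le\Phi(0)+\tfrac12L^2s_n+\sum_{j=1}^n\xi_j=t_n\varepsilon_n+\sum_{j=1}^n\xi_j.\tag{9}$$
Taking expectations proves (1).

**Step 2: almost sure convergence.** Let $\sum_n\gamma_n^2<\infty$ and $\sum_n\gamma_n=\infty$. Taking expectations in (9) shows that $\sum_n\gamma_n\mathbb Eg_n<\infty$. By (8),
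$$|g_{n+1}^2-g_n^2|\le2g_n|g_{n+1}-g_n|+|g_{n+1}-g_n|^2\le2B\gamma_ng_n\|\hat{\mathbf V}(n)\|+B^2\gamma_n^2\|\hat{\mathbf V}(n)\|^2 .$$
Since $\mathbb E_n\|\hat{\mathbf V}(n)\|\le L$, it follows that
$$\mathbb E\sum_n|g_{n+1}^2-g_n^2|\le2BL\sum_n\gamma_n\mathbb Eg_n+B^2L^2\sum_n\gamma_n^2<\infty .$$
Thus, almost surely, both $\sum_n|g_{n+1}^2-g_n^2|$ and $\sum_n\gamma_ng_n$ are finite. The first fact makes $g_n$ converge. The second forces the limit to be $0$, because $\sum_n\gamma_n=\infty$. As $R$ is continuous on the compact set $\mathcal X$, the distance from $\mathbf Q(n)$ to $\arg\max R$ tends to $0$.

**Step 3: the tail.** The effect of the $j$-th error on the potential is
$$\eta_j=\Phi(\mathbf Y(j+1))-\Phi\big(\mathbf Y(j)+\gamma_j\mathbf V(\mathbf Q(j))\big).$$
The difference $\Delta_j-\eta_j$ is known before the $j$-th measurement. Together with (7), this gives
$$\xi_j=\eta_j-\mathbb E_j\eta_j,\qquad|\eta_j|\le2\sqrt P\,\gamma_j\|\mathbf Z(j)\|.\tag{10}$$
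The $\xi_j$ are therefore orthogonal, with $\mathbb E\xi_j^2\le\mathbb E\eta_j^2\le4P\sigma^2\gamma_j^2$. By (9), $\pi_n(z)\le\mathbb P(\sum_{j\le n}\xi_j\ge t_nz)$, and Chebyshev's inequality gives (2). ∎

*Remark.* The usual decomposition centers only the linear term of (6). This leaves the random sum $\sum_j\gamma_j^2\|\hat{\mathbf V}(j)\|^2$, whose variance can be infinite under (H2). That sum is replaced by a bound on its mean in [1], and is controlled through higher moments in [18]. Centering all of $\Delta_j$ avoids it.

### C. Counterexamples and exponential bounds

*Proof of Proposition 1.* The hypotheses hold by construction. We have $R(\mathbf Q)=\log(1+Q_{11})$, $R_{\max}=\log2$ and $\mathbf V=\operatorname{diag}(1/(1+Q_{11}),0)$. Hence $\mathbf Y(j)=\operatorname{diag}(y_j,0)$, with $y_1=0$ and $y_j\le\zeta+t_{j-1}$ for $j\ge2$.

If $\zeta\le-t_n$, then $y_j\le0$, and so $Q_{11}(j)\le1/2$, for all $j\le n$. This gives $R_{\max}-\bar R_n\ge\log(4/3)>1/4$. Since $\varepsilon_n\to0$, the claim follows. ∎

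*The constants for non-unit power.* Take the same system without noise, but with power $P$ and $\mathbf H_1=(P^{-1/2}\ \ 0)$. Then $R=\log(1+Q_{11}/P)$ and $\|\mathbf V_1\|\le v_1=1/P$. The guarantee printed in [1] is $(\log2+s_n/2)/t_n$, whatever the value of $P$. Fix $n$ so that this is below $1/4$, and let $P\to\infty$. Then $\mathbf Y(j)\to0$ for all $j\le n$, so $R_{\max}-\bar R_n\to\log(4/3)$, which violates that guarantee.

*Proof of Proposition 2.* Put $S=\sum_{j\le n}\xi_j$ and $x=t_nz$. By (9), it suffices to bound $\mathbb P(S\ge x)$.

For (4), we use the self-normalization argument of Bercu and Touati [19]. For real $r$, the inequalities $\cosh r\le e^{r^2/2}$ and $e^y\ge1+y$ give
$$e^{r-r^2/2}\le2-e^{-r-r^2/2}\le1+r+r^2/2 .$$
Taking $r=\lambda\eta_j$ with $\lambda>0$, we get $\mathbb E_je^{\lambda\eta_j-\lambda^2\eta_j^2/2}\le\exp(\lambda\mathbb E_j\eta_j+\lambda^2\mathbb E_j\eta_j^2/2)$. Successive conditioning then yields
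$$\mathbb E\exp\Big(\lambda S-\frac{\lambda^2}2\sum_{j\le n}\big(\eta_j^2+\mathbb E_j\eta_j^2\big)\Big)\le1 .$$
On the event $A=\{\sum_{j\le n}\gamma_j^2\|\mathbf Z(j)\|^2\le u\}$, (10) bounds the inner sum by $w=4P(u+\sigma^2s_n)$. Markov's inequality with $\lambda=x/w$ gives $\mathbb P(\{S\ge x\}\cap A)\le e^{-x^2/2w}$, which proves (4).

For (5), we follow Bernstein's argument. Now let $w=4P\sigma^2s_n$ and $b=2\sqrt P\sigma\gamma_{\max}$. For $0<\lambda<1/b$, (10) and (H2′) give
$$\mathbb E_je^{\lambda\eta_j}\le1+\lambda\mathbb E_j\eta_j+\frac12\sum_{p\ge2}\big(2\sqrt P\sigma\gamma_j\lambda\big)^p\le\exp\Big(\lambda\mathbb E_j\eta_j+\frac{2P\sigma^2\gamma_j^2\lambda^2}{1-\lambda b}\Big).$$
Hence $\mathbb Ee^{\lambda S}\le\exp\big(\lambda^2w/(2(1-\lambda b))\big)$. Markov's inequality with $\lambda=x/(w+bx)$ gives $\mathbb P(S\ge x)\le\exp\big(-x^2/(2w+2bx)\big)$, which is (5). ∎

## References

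[1] P. Mertikopoulos and A. L. Moustakas, "In an uncertain world: Distributed optimization in MIMO systems with imperfect information," arXiv:1502.01653, Feb. 2015.

[2] W. Yu, W. Rhee, S. Boyd, and J. M. Cioffi, "Iterative water-filling for Gaussian vector multiple-access channels," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[3] A. Nemirovski, A. Juditsky, G. Lan, and A. Shapiro, "Robust stochastic approximation approach to stochastic programming," *SIAM J. Optim.*, vol. 19, 2009.

[4] Y. Nesterov, "Primal-dual subgradient methods for convex problems," *Math. Program.*, vol. 120, 2009.

[5] S. M. Kakade, S. Shalev-Shwartz, and A. Tewari, "Regularization techniques for learning with matrices," *J. Mach. Learn. Res.*, vol. 13, 2012.

[6] M. Benaïm, "Dynamics of stochastic approximation algorithms," *Séminaire de Probabilités XXXIII*, 1999.

[7] P. Mertikopoulos, E. V. Belmega, R. Negrel, and L. Sanguinetti, "Distributed stochastic optimization via matrix exponential learning," *IEEE Trans. Signal Process.*, vol. 65, 2017.

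[8] Z. Zhou, P. Mertikopoulos, N. Bambos, S. Boyd, and P. W. Glynn, "On the convergence of mirror descent beyond stochastic convex programming," *SIAM J. Optim.*, vol. 30, 2020.

[9] X. Li and A. Milzarek, "A unified convergence theorem for stochastic optimization methods," arXiv:2206.03907, 2022.

[10] D. P. Bertsekas and J. N. Tsitsiklis, "Gradient convergence in gradient methods with errors," *SIAM J. Optim.*, vol. 10, 2000.

[11] F. Orabona, "Almost sure convergence of SGD on smooth non-convex functions," blog post, 2020.

[12] D. Cortild, C. Cartis, and J. Peypouquet, "Stochastic Krasnoselskii–Mann iterations: Convergence without uniformly bounded variance," arXiv:2604.22581, 2026.

[13] J. Mairal, "Stochastic majorization-minimization algorithms for large-scale optimization," arXiv:1306.4650, 2013.

[14] G. Tao, "A simple alternative to the Barbălat lemma," *IEEE Trans. Autom. Control*, vol. 42, 1997.

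[15] L. Bottou, "Online learning and stochastic approximations," in *On-Line Learning in Neural Networks*, Cambridge Univ. Press, 1998.

[16] V. H. de la Peña, "A general class of exponential inequalities for martingales and ratios," *Ann. Probab.*, vol. 27, 1999.

[17] R. M. Wilcox, "Exponential operators and parameter differentiation in quantum physics," *J. Math. Phys.*, vol. 8, 1967.

[18] K. Eldowa and A. Paudice, "General tail bounds for non-smooth stochastic mirror descent," arXiv:2312.07142, 2023.

[19] B. Bercu and A. Touati, "Exponential inequalities for self-normalized martingales with applications," *Ann. Appl. Probab.*, vol. 18, 2008.
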